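\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\wt}{\operatorname{wt}}

\title{Unramified real curves and Klein's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 14P05, 14H50; Secondary 14P25}

\begin{abstract}
We prove Huisman's conjecture that the only unramified real curves in a projective space of even dimension are rational normal curves and their twisted forms. We deduce it from an extension of Klein's formula for plane curves to all real linear series of even dimension. We also show that Huisman's conjecture for odd dimensions, which was known to fail in $\pp^3$, fails in every odd dimension $n\geq3$.
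\end{abstract}
\maketitle

\section{Introduction}
Let $X\subseteq\pp^n$ be a real curve, i.e., a smooth, projective and geometrically integral curve over $\R$, which lies in no hyperplane. The \emph{weight} of a real hyperplane $H$ is the number
\begin{equation*}
\wt(H)=\deg(X)-|H(\C)\cap X(\C)|
\end{equation*}
of intersection points that are lost through tangency. Following Huisman \cite{huisman}, we call $X$ \emph{unramified} if $\wt(H)\leq n-1$ for every real hyperplane $H$. If complex hyperplanes were admitted too, then the Pl\"ucker formulas would leave only the rational normal curve. Over $\R$, Huisman found unramified curves of positive genus $g$ for odd $n$. They are $M$-curves, meaning that $X(\R)$ has $g+1$ connected components, and each component is non-contractible in $\pp^n(\R)$.

Huisman made two conjectures. The first says that for odd $n\geq3$ every unramified curve with real points is of this kind. The second says that for even $n\geq4$ an unramified curve is a rational normal curve or a \emph{twisted form} of one, i.e., a curve without real points that becomes a rational normal curve over $\C$. For $n=2$ the corresponding statement follows from Klein's formula \cite{klein}. Kummer--Manevich \cite{kummermanevich} disproved the first conjecture for $n=3$ and confirmed the second for generic curves of even degree. As far as we know, the second conjecture has remained open. We prove it in full:

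\begin{thm}\label{thm:huisman}
Let $n\geq2$ be even and let $X\subseteq\pp^n$ be a real curve that lies in no hyperplane. Then $X$ is unramified if and only if it is a rational normal curve or a twisted form of a rational normal curve.
\end{thm}

Theorem \ref{thm:huisman} comes from an exact count which needs no genericity assumption. Let $L$ be a line bundle of degree $d$ on a real curve $X$ and let $V\subseteq H^0(X,L)$ be a real subspace of dimension $n+1$. We call $V$ a \emph{linear series} of degree $d$ and dimension $n$. For $x\in X(\C)$ we let $V_k(x)\subseteq V$ be the real subspace of sections that vanish at $x$ to order at least $k$. For even $n$ we put
\begin{equation*}
\kappa(x)=\bigl|\{k\geq1\mid \dim_\R V_k(x)\textrm{ is odd}\}\bigr|-\frac n2.
\end{equation*}

\begin{thm}\label{thm:klein}
Let $V$ be a linear series of degree $d$ and even dimension $n$ on a real curve $X$ of genus $g$. Then $\kappa(x)=0$ for all but finitely many $x\in X(\C)$, and
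\begin{equation*}
\sum_{x\in X(\C)}\kappa(x)=d+n(g-1).
\end{equation*}
\end{thm}

For $n=2$ this is Klein's relation between real flexes, isolated bitangents and isolated nodes of a plane curve (Example \ref{ex:plane}), which Schuh \cite{schuh} extended to arbitrary singularities; see also \cite{wall}. The right-hand side is $\frac1{n+1}$ times the Pl\"ucker number of complex inflection points of $V$. Discarding the negative terms, we obtain a lower bound for the ramification that is visible over $\R$.

\begin{cor}\label{cor:bound}
In the situation of Theorem \ref{thm:klein}, let $a(x)$ be the largest order to which a non-zero section in $V$ vanishes at $x$. Then
\begin{equation*}
\sum_{x\in X(\R)}\bigl(a(x)-n\bigr)+\sum_{x\in X(\C)\smallsetminus X(\R)}\Bigl(a(x)-\frac n2\Bigr)\geq d+n(g-1),
\end{equation*}
and every summand on the left is non-negative.
\end{cor}

Thus, apart from the curves in Theorem \ref{thm:huisman}, there is always a real hyperplane that hyperosculates at a real point or has contact of order greater than $\frac n2$ at two conjugate points. Our last result shows that the first conjecture cannot be saved by raising the dimension, so that both conjectures are now decided for every $n$. We do not classify the unramified curves for odd $n$.

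\begin{thm}\label{thm:odd}
For every odd $n\geq3$ there is an unramified real curve $X\subseteq\pp^n$ of genus $2$ and degree $n+2$ such that $X(\R)$ is non-empty and connected. In particular, $X$ is not an $M$-curve.
\end{thm}

Theorem \ref{thm:odd} is closely related to the divisor classes without totally real members found by Baldi--Kummer--Plaumann \cite{bkp}. We give an explicit family and a direct proof.

One step in the proof of Theorem \ref{thm:klein} resembles the treatment of non-real zeros by Kummer--Zalar \cite[Lemma 3.2]{kummerzalar}. To show that extreme non-negative sections on a curve of genus one have dense real zeros, they release one pair of conjugate zeros of a section and count the real sections that become available. In a complete linear series of genus one, this count is governed by the Riemann--Roch theorem. We need a similar count in an arbitrary subspace $V$ and in every genus. Lemma \ref{lem:release} supplies it whenever the pair can move: the sections with one pair released are the velocities of sections that follow the pair. Consequently only finitely many rigid points contribute to the formula. We add up their contributions by integration with respect to the Euler characteristic, a method that Viro \cite{viro} used to prove and generalize Klein's formula.

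\section{Preliminaries}
\subsection{Notation}
Throughout, $X$ is a real curve of genus $g$ and $V\subseteq H^0(X,L)$ is a linear series of degree $d$ and dimension $n$, possibly with base points. We write divisors as sums of points of $X(\C)$, so a pair of conjugate points has degree $2$. The order of vanishing of $f\in V$ at $x\in X(\C)$ is denoted by $v_x(f)$. Since $f$ is real, we have $v_x(f)=v_{\bar x}(f)$. Note that $n\leq d$, because $h^0(X,L)\leq d+1$. All dimensions of vector spaces are taken over $\R$, and $\pp(W)$ is the real projective space of lines in $W$.

\subsection{Orders of vanishing}\label{sec:orders}
For $x\in X(\C)$ the filtration $V=V_0(x)\supseteq V_1(x)\supseteq\cdots$ reaches zero at $k=a(x)+1\leq d+1$. We put
\begin{equation*}
r_k(x)=\dim V_k(x)-\dim V_{k+1}(x),\qquad\textrm{so that}\qquad\sum_{k=0}^{a(x)}r_k(x)=n+1.
\end{equation*}
If $x$ is not real, then $r_k(x)$ is the number of dimensions that are gained by lowering the prescribed zero divisor from $(k+1)(x+\bar x)$ to $k(x+\bar x)$.

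A holomorphic coordinate and a trivialization of $L$ near $x$ turn $V$ into a real vector space of holomorphic functions. Taking the $k$th derivative at $x$ then identifies $V_k(x)/V_{k+1}(x)$ with the real subspace
\begin{equation*}
\Lambda_k(x)=\{f^{(k)}(x)\mid f\in V_k(x)\}\subseteq\C.
\end{equation*}
Hence $r_k(x)\leq2$. If $x$ is real, then the quotient embeds into the fiber of the real line bundle $L(-kx)$ at $x$, and so $r_k(x)\leq1$.

\begin{lem}\label{lem:local}
Let $n$ be even and let $x\in X(\C)$.
\begin{enumerate}
\item If $r_k(x)\geq r_{k+1}(x)$ for all $k\geq0$, then $\kappa(x)=0$.
\item If $x$ is not real, then $a(x)-\frac n2\geq\max\{\kappa(x),0\}$.
\item If $x$ is real, then $a(x)-n\geq\max\{\kappa(x),0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) the sequence $(r_k(x))_{k\geq0}$ consists of $u$ twos, followed by $v$ ones, followed by zeros. Here $2u+v=n+1$, so $v$ is odd. For $k=1,\ldots,u$ the dimension of $V_k(x)$ is the odd number $n+1-2k$. The subsequent dimensions are $v-1,v-2,\ldots,0$, and $\frac{v-1}2$ of them are odd. In total there are $u+\frac{v-1}2=\frac n2$ odd dimensions.

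A space of odd dimension is non-zero, so only the indices $k=1,\ldots,a(x)$ can be counted in $\kappa(x)$. This gives $\kappa(x)\leq a(x)-\frac n2$. From $n+1\leq2(a(x)+1)$ and the parity of $n$ we get $a(x)\geq\frac n2$, which proves (2).

If $x$ is real, then the dimensions descend from $n+1$ to $0$ in steps of size at most one. Therefore $a(x)\geq n$, and each of the $\frac n2$ even numbers $2,4,\ldots,n$ equals $\dim V_k(x)$ for some $k\in\{1,\ldots,a(x)\}$. At most $a(x)-\frac n2$ indices remain for the odd dimensions, which proves (3).
\end{proof}

\subsection{The Euler characteristic}\label{sec:euler}
The Euler characteristic $\chi(A)$ of a semi-algebraic set $A$ is the number of even-dimensional cells minus the number of odd-dimensional cells in any decomposition of $A$ into open cells. We use the following standard properties, see \cite[Chapter 4]{vandendries}. The function $\chi$ is additive on finite disjoint unions. It agrees with the usual Euler characteristic on compact sets. If all fibers of a semi-algebraic map $A\to B$ have Euler characteristic $e$, then $\chi(A)=e\cdot\chi(B)$.

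In particular, we have $\chi(X(\C))=2-2g$. For a finite dimensional real vector space $W$, including $W=0$, we have
\begin{equation}\label{eq:projective}
\chi(\pp(W))=\begin{cases}1&\textrm{if }\dim W\textrm{ is odd,}\\0&\textrm{if }\dim W\textrm{ is even.}\end{cases}
\end{equation}

\subsection{A family of binary forms}\label{sec:forms}
This subsection is only needed for Theorem \ref{thm:odd}. Fix $m\geq1$. For $p\in\C[z]$ of degree at most $m$ we write $p^*(z)=z^m\overline{p(1/\bar z)}$. For $t\in\R$ we regard
\begin{equation*}
F_{p,t}(z)=(1-tz^3)\,p^*(z)^2-(z^3-t)\,p(z)^2
\end{equation*}
as a binary form of degree $2m+3$, so that it may also vanish at $\infty$.

\begin{lem}\label{lem:threezeros}
If $t>0$ is sufficiently small, then for every $p\neq0$ the form $F_{p,t}$ is non-zero and has at least three distinct zeros in $\pp^1(\C)$.
\end{lem}
\begin{proof}
The non-zero forms with at least three distinct zeros are an open set. After scaling by a real number, we can assume that $p$ lies on the unit sphere of its coefficient space. By compactness it therefore suffices to treat $t=0$.

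The form $F=F_{p,0}=(p^*)^2-z^3p^2$ is non-zero, because its two terms vanish at $0$ to orders of different parity. It satisfies $z^{2m+3}\overline{F(1/\bar z)}=-F(z)$, so its zero divisor is invariant under $z\mapsto1/\bar z$. Assume that $F$ has at most two distinct zeros. As the degree $2m+3$ is odd, the involution cannot exchange them. Hence there are $\alpha,\beta\in\C$ of modulus one such that every zero of $F$ is $\alpha^2$ or $\beta^2$. In particular, $F$ vanishes neither at $0$ nor at $\infty$. Now
\begin{equation*}
F(\tau^2)=G(\tau)\,G(-\tau),\qquad\textrm{where}\qquad G(\tau)=p^*(\tau^2)+\tau^3p(\tau^2).
\end{equation*}
Thus $G$ has $2m+3$ roots, counted with multiplicity, and all of them lie in $\{\pm\alpha,\pm\beta\}$. Since $G'(0)=0$, the reciprocals of these roots add up to zero. This is an equation $u\alpha^{-1}+v\beta^{-1}=0$ with integers $u,v$ such that $u+v$ is odd. Taking absolute values gives $|u|=|v|$, a contradiction.
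\end{proof}

\section{Proofs and examples}
For $k\geq1$ we consider the incidence set
\begin{equation*}
I_k=\{(x,[f])\in X(\C)\times\pp(V)\mid v_x(f)\geq k\}.
\end{equation*}
It is semi-algebraic, being the intersection of $X(\C)\times\pp(V)$ with a Zariski closed subset of the product of $X(\C)$ and the complexification of $\pp(V)$. It is empty for $k>d$, and its fiber over $x$ is $\pp(V_k(x))$. Hence the joint level sets of the functions $x\mapsto\dim V_k(x)$ form a finite partition of $X(\C)$ into semi-algebraic sets. We call these sets the \emph{strata} of $V$.

\begin{lem}\label{lem:release}
Let $\gamma\colon(-1,1)\to X(\C)$ be a smooth path with $\gamma'(0)\neq0$ whose image lies in a single stratum, and let $x=\gamma(0)$. Then $r_k(x)\geq r_{k+1}(x)$ for all $k\geq0$.
\end{lem}
\begin{proof}
We work in a coordinate and a trivialization near $x$, as in Section \ref{sec:orders}. For $s$ close to $0$ the $\R$-linear maps
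\begin{equation*}
V\to\C^{k+1},\quad f\mapsto\bigl(f(\gamma(s)),f'(\gamma(s)),\ldots,f^{(k)}(\gamma(s))\bigr)
\end{equation*}
depend smoothly on $s$. Their kernels $V_{k+1}(\gamma(s))$ have constant dimension, so they form a smooth vector bundle. Any given $f\in V_{k+1}(x)$ therefore extends to a smooth family $f_s\in V_{k+1}(\gamma(s))$ with $f_0=f$.

Let $h\in V$ be the derivative of $f_s$ with respect to $s$ at $s=0$. Differentiating the identities $f_s^{(j)}(\gamma(s))=0$ yields
\begin{equation*}
h^{(j)}(x)=-\gamma'(0)\,f^{(j+1)}(x)\qquad\textrm{for }j=0,\ldots,k.
\end{equation*}
The right-hand side is zero for $j<k$, so $h\in V_k(x)$. The equation for $j=k$ now shows that $\gamma'(0)\cdot\Lambda_{k+1}(x)\subseteq\Lambda_k(x)$. Multiplication by the complex number $\gamma'(0)$ is injective, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klein}]
The function $\kappa$ is constant on each stratum. An infinite stratum is a semi-algebraic set of positive dimension and therefore contains a smooth arc. By Lemma \ref{lem:release} and Lemma \ref{lem:local}(1), the function $\kappa$ vanishes on such a stratum. Hence the set $S=\{x\in X(\C)\mid\kappa(x)\neq0\}$ is finite.

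We compute the Euler characteristic of the disjoint union $I$ of $I_1,\ldots,I_d$ in two ways. The fiber of $I\to\pp(V)$ over $[f]$ contains $v_x(f)$ points for each $x\in X(\C)$, so it consists of exactly $d$ points. Since $\dim V=n+1$ is odd, (\ref{eq:projective}) gives
\begin{equation*}
\chi(I)=d\cdot\chi(\pp(V))=d.
\end{equation*}
The fiber of $I\to X(\C)$ over $x$ is the disjoint union of the spaces $\pp(V_k(x))$ for $k=1,\ldots,d$. By (\ref{eq:projective}) its Euler characteristic is $\frac n2+\kappa(x)$. Treating $S$ and its complement separately, we find
\begin{equation*}
\chi(I)=\frac n2\bigl(2-2g-|S|\bigr)+\sum_{x\in S}\Bigl(\frac n2+\kappa(x)\Bigr)=n(1-g)+\sum_{x\in S}\kappa(x).
\end{equation*}
Comparing the two expressions proves the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
By parts (2) and (3) of Lemma \ref{lem:local}, the summand at $x$ is non-negative and at least $\kappa(x)$. Now apply Theorem \ref{thm:klein}.
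\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:huisman}]
A rational normal curve and its twisted form have degree $n$, and every hyperplane meets them in at least one complex point. So they are unramified.

Conversely, let $X$ be unramified of degree $d$ and genus $g$, and let $V$ be the linear series of real hyperplane sections. If $a(x)>n$ at a real point $x$, then some real hyperplane section contains $(n+1)x$ and has weight at least $n$. If $a(x)>\frac n2$ at a non-real point $x$, then some real hyperplane section contains $(\frac n2+1)(x+\bar x)$, and its weight is again at least $n$. Both cases are excluded, so every summand in Corollary \ref{cor:bound} is zero. Therefore
\begin{equation*}
0\geq d+n(g-1)=(d-n)+ng.
\end{equation*}
Because $d\geq n$, this forces $g=0$ and $d=n$. Hence $X$ is a rational normal curve over $\C$. If $X(\R)=\emptyset$, then it is a twisted form. Otherwise $X\cong\pp^1$ over $\R$ and $V$ is the complete linear series of degree $n$, so that $X$ is a rational normal curve over $\R$.
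\end{proof}

\begin{rem}\label{rem:types}
The following are the simplest points with $\kappa\neq0$. Their contributions can be read off from the definition.
\begin{enumerate}
\item An ordinary real inflection point, with orders of vanishing $0,1,\ldots,n-1,n+1$, has $\kappa=1$.
\item A non-real point with $(r_0,r_1,\ldots)=(2,\ldots,2,0,1)$ has $\kappa=1$. Here the unique hyperplane through $\frac n2(x+\bar x)$ has contact of order $\frac n2+1$ at $x$ and $\bar x$.
\item A non-real point with $(r_0,r_1,\ldots)=(2,\ldots,2,1,2)$ has $\kappa=-1$. Here $\frac n2(x+\bar x)$ lies on a pencil of hyperplanes instead of a single one.
\end{enumerate}
Suppose that there are $i$ points of type (1), $b$ conjugate pairs of type (2) and $\delta$ conjugate pairs of type (3), and that $\kappa$ vanishes elsewhere. Then Theorem \ref{thm:klein} reads
\begin{equation}\label{eq:ordinary}
i+2b-2\delta=d+n(g-1).
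\end{equation}
\end{rem}

\begin{ex}\label{ex:plane}
Let $X$ be the normalization of a plane curve of degree $d$ with only nodes, ordinary flexes and ordinary bitangents. The three types in Remark \ref{rem:types} are the real flexes, the real bitangents with conjugate points of contact, and the isolated real nodes. The dual curve has degree $d^*=2d+2g-2$, so (\ref{eq:ordinary}) is Klein's formula $d+i+2b=d^*+2\delta$. For a smooth plane curve it becomes $i+2b=d(d-2)$.
\end{ex}

\begin{ex}\label{ex:elliptic}
Let $n$ be even and let $X\subseteq\pp^n$ be an elliptic normal curve, so $d=n+1$. As in \cite{kummerzalar}, the Riemann--Roch theorem controls the non-real points: we have $\dim V_k(x)=n+1-2k$ for $k\leq\frac n2$ and $V_k(x)=0$ for larger $k$, whence $\kappa(x)=0$. At a real point we have $\kappa(x)=1$ if $L\cong\cO_X((n+1)x)$, and $\kappa(x)=0$ otherwise. Theorem \ref{thm:klein} thus counts exactly $n+1$ real inflection points. This agrees with the number of real $(n+1)$-torsion points of the Jacobian.
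\end{ex}

\begin{ex}\label{ex:quintic}
Unlike in the plane, negative terms occur for smooth curves when $n\geq4$. Let $V$ be the kernel of a non-zero linear functional $\lambda$ on the space of real binary quintics. For general $\lambda$ this series embeds $\pp^1$ into $\pp^4$. Denote by $\ell_x$ the linear form vanishing at $x$. The inflection points are the roots of the quintic $x\mapsto\lambda(\ell_x^5)$, which can be prescribed arbitrarily. If it has five distinct real roots, then each of them has $\kappa=1$, and $\kappa$ vanishes at all other real points. Since $d+n(g-1)=1$, the non-real points contribute $-4$ in total.
\end{ex}

For odd $n$ we have $\chi(\pp(V))=0$, and the degree disappears from the count in the proof of Theorem \ref{thm:klein}. The curves in Theorem \ref{thm:odd} are smoothings of a rational curve with two conjugate cusps.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
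Write $n=2m+1$ and $d=2m+3$. We use the notation of Section \ref{sec:forms} and fix $t\in(0,1)$ as in Lemma \ref{lem:threezeros}. The function
\begin{equation*}
B(z)=\frac{z^3-t}{1-tz^3}
\end{equation*}
has three simple zeros inside the unit circle and three simple poles outside, and it satisfies $B(1/\bar z)=1/\overline{B(z)}$. Hence the compact Riemann surface of $w^2=B(z)$ has genus $2$, and $\sigma(z,w)=(1/\bar z,1/\bar w)$ is an antiholomorphic involution on it. Let $X$ be the corresponding real curve. Then $X(\R)$ is the preimage of the circle $|z|=1$. It is connected, because $B$ has the odd winding number $3$ along this circle.

Let $D$ be the sum of the pole divisor of $w$ and $m$ times the pole divisor of $z$. It has degree $d$ and satisfies $\sigma(D)=D+\divv(z^mw)$. For non-zero $p\in\C[z]$ of degree at most $m$ we put
\begin{equation*}
f_p=p(z)\,w+p^*(z)\qquad\textrm{and}\qquad D_p=\divv(f_p)+D.
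\end{equation*}
The divisor $D_p$ is effective of degree $d$. We have $\overline{f_p\circ\sigma}=f_p/(z^mw)$. Therefore each $D_p$ is invariant under $\sigma$, and each quotient $f_p/f_1$ is a real rational function on $X$. Together with $0$, these quotients form a real subspace of $H^0(X,\cO_X(D_1))$. Its dimension is $2m+2$, since $w\notin\C(z)$. As $d\geq5$, the line bundle $\cO_X(D_1)$ is very ample with $h^0=d-1=2m+2$. It thus embeds $X$ into $\pp^n$, and the real hyperplane sections are exactly the divisors $D_p$.

It remains to bound their weights. The norm of $f_p$ with respect to the double cover $z\colon X(\C)\to\pp^1(\C)$ is
\begin{equation*}
f_p(z,w)\,f_p(z,-w)=p^*(z)^2-p(z)^2B(z)=\frac{F_{p,t}(z)}{1-tz^3}.
\end{equation*}
The push-forward of $D$ consists of the three zeros of $1-tz^3$ and of $2m$ times the point $\infty$. It follows that the push-forward of $D_p$ is the zero divisor of the binary form $F_{p,t}$ of degree $d$. By Lemma \ref{lem:threezeros} the support of $D_p$ has at least three points. So every real hyperplane has weight at most $d-3=n-1$.
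\end{proof}

\end{document}
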